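\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\PB}{PB}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\el}{\ell_{\C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Translation lengths without train tracks]{Translation lengths of Torelli groups and pure braid groups without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baik and Shin proved that the least asymptotic translation length on the curve graph has order $1/g$ in the Torelli group of genus $g$, and order $1/n$ in the pure braid group on $n$ strands. We give a short proof of both results, with constants at least as good as theirs. The lower bounds rest on one observation: a straight segment that enters a rectangle at a corner traverses it horizontally or vertically. The upper bounds come from chains of circles on the sphere.
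\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures, where $3g-3+n\geq 2$. Its \emph{curve graph} $\C(S)$ has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of classes with disjoint representatives. The mapping class group $\Mod(S)$ preserves the path metric $d_{\C}$, and the \emph{asymptotic translation length} of $f\in\Mod(S)$ is
$$\el(f)=\lim_{j\to\infty}\frac{d_{\C}(a,f^j(a))}{j}.$$
The limit exists by subadditivity, does not depend on the vertex $a$, and satisfies $\el(f^q)=q\,\el(f)$ for $q\geq1$. For a group $G$ of mapping classes, $L_{\C}(G)$ denotes the infimum of $\el$ over the pseudo-Anosov elements of $G$. We write $F\asymp F'$ when $F/F'$ stays between two positive constants.

Pseudo-Anosov classes have $\el>0$ by work of Masur and Minsky \cite{MM}, and Gadre and Tsai \cite{GT} found that $L_{\C}(\Mod(S_g))\asymp 1/g^2$. Baik and Shin discovered that the order changes in the Torelli group $\I_g$, the kernel of the action on $H_1(S_g;\Z)$. Our purpose is to give a simpler proof of their theorem.

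\begin{thm}[Baik--Shin \cite{BS}]\label{thm:Torelli}
$L_{\C}(\I_g)\asymp 1/g$ for $g\geq 2$.
\end{thm}

\noindent
We obtain the lower bound $1/(72g-60)$ and, for $g\geq5$, the upper bound $4/(g-4)$. The corresponding bounds in \cite{BS} are $1/(96g-96)$ and $8/(g-12)$.

The same argument applies to the pure braid group $\PB_n$ and to the pure mapping class group $\PMod(S)$.

\begin{thm}[Baik--Shin \cite{BS}]\label{thm:PB}
$L_{\C}(\PB_n)\asymp 1/n$ for $n\geq4$.
\end{thm}

\begin{thm}[Valdivia \cite{Val}, Baik--Shin \cite{BS}]\label{thm:PMod}
For each fixed $g\geq0$, we have $L_{\C}(\PMod(S_{g,n}))\asymp 1/n$.
\end{thm}

The lower bounds in \cite{BS} depend on the Bestvina--Handel algorithm \cite{BH95}, the nesting lemma of \cite{MM}, and the analysis in \cite{GT} of infinitesimal branches and diagonal extensions. None of these is used here. We build a Markov partition $\cR$ in which the singularities are corners of rectangles, and attach to each saddle connection an integer: the last $k$ for which it traverses a rectangle of $f^k(\cR)$ horizontally. Applying $f$ raises this integer by one. If $f$ fixes a prong, then the integer changes by $O(|\chi(S)|)$ along an edge of $\C(S)$. It remains to find a fixed prong, which takes a few lines in each case.

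The closest earlier argument is that of Margalit, Strenner, Taylor and Yurtta\c{s} \cite[Section 3]{MSTY}, who also bound $\el$ from below by comparing non-crossing saddle connections. They control the disparity of slopes by a metric quantity called flex, first within a rectangle and then globally, and they relate flex to the stretch factor. The corner observation lets us omit all of these estimates. Crossings of singularity-free rectangles were used by Strenner \cite{Str} to compute translation lengths in the arc complex. The use of the Lefschetz number and of a loop in the transition graph is due to Tsai \cite{Tsai}, and was applied to $\el$ in \cite{Val,BS}.

For the upper bounds we follow \cite{GT,BS} in tracking how a curve spreads under multitwists. Our simplification is to draw the Torelli examples on the sphere, where it is evident that they fill. Baik, Kim and Wu \cite{BKW} obtain the upper bound in Theorem \ref{thm:Torelli} in another way, from cyclic covers of $S_2$.

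\section{Background and a lower bound criterion}

\subsection{Flat structures and saddle connections}

We recall the standard description of a pseudo-Anosov class; see \cite[Expos\'e 9]{FLP} or \cite[Chapters 13--14]{FM}. Let $X$ be $S$ with its punctures filled in. The class is represented by a homeomorphism $f$ of $X$ which is affine for a flat metric with cone points. It multiplies horizontal lengths by some $\lambda>1$ and vertical lengths by $1/\lambda$.

Let $\Sigma$ be the set of punctures and cone points. The angle at $z\in\Sigma$ is $p_z\pi$, where $p_z\geq1$ is an integer and $p_z\geq3$ unless $z$ is a puncture. From $z$ issue $p_z$ horizontal and $p_z$ vertical half-leaves, called \emph{prongs}, which bound $2p_z$ \emph{quadrants}. Every prong is an infinite ray that is dense in $X$ and never returns to $\Sigma$, and there are no closed leaves. Put $P=\sum_{z\in\Sigma}p_z$. The Euler--Poincar\'e formula reads
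\begin{equation}\label{eq:EP}
\sum_{z\in\Sigma}(p_z-2)=4g-4.
\end{equation}
Since $p_z\leq 3(p_z-2)+4$ at punctures and $p_z\leq3(p_z-2)$ at the other points of $\Sigma$, it gives
\begin{equation}\label{eq:P}
P\leq 12g-12+4n.
\end{equation}
We also allow one regular fixed point of $f$ to be added to $\Sigma$, with $p_z=2$. This increases $P$ by $2$ and changes nothing else.

A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly at its endpoints. It is neither horizontal nor vertical. Two saddle connections \emph{cross} if they meet transversely at a point outside $\Sigma$. The next lemma is the usual straightening of curves to flat geodesics. We include a proof, using basic facts about CAT(0) spaces from \cite[Chapters II.2, II.5, II.6]{BrH}.

\begin{lem}\label{lem:straight}
One can assign to each vertex $a$ of $\C(S)$ a nonempty set $\sigma(a)$ of saddle connections so that $\sigma(f(a))=f(\sigma(a))$, and so that no member of $\sigma(a)$ crosses a member of $\sigma(b)$ when $a$ and $b$ are adjacent.
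\end{lem}

\begin{proof}
Regard each puncture as an orbifold point of order $3$. Then $X$ is a closed hyperbolic surface or orbifold, and its universal cover is a plane. The lifted flat metric has all cone angles at least $2\pi$, so it is CAT(0). Each lift of an essential curve $a$ is a line, preserved by a deck transformation of infinite order, and it stays at bounded distance from any axis of that transformation. An axis that misses the preimage of $\Sigma$ can be slid through parallel axes until it meets that preimage. Let $\sigma(a)$ consist of the saddle connections that lift to a segment of an axis associated with $a$. The lifts of $f$ take geodesics to geodesics, because affine maps preserve the condition that an angle is at least $\pi$. Hence $\sigma(f(a))=f(\sigma(a))$.

If a member of $\sigma(a)$ crosses a member of $\sigma(b)$, then two corresponding axes meet transversely at a regular point. They meet nowhere else, by uniqueness of geodesics, and they diverge in both directions, by convexity of the distance. Their endpoints at infinity are therefore linked, and so the corresponding lifts of $a$ and $b$ intersect, whatever representatives are chosen.
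\end{proof}

\subsection{A Markov partition with the singularities at corners}

We use the classical construction of a Markov partition (compare \cite[Expos\'e 9]{FLP}), keeping count of its pieces. Let $V'$ be the union of the initial segments of length $1$ of the vertical prongs. Follow each horizontal prong from its origin until it first meets $V'$ again, and call the union of these segments $H$. Then prolong each segment of $V'$ strictly beyond its tip until it next meets $H$, and call the result $V$. Density of the prongs guarantees that all these segments are finite.

Since $f(V')\subset V'$, a horizontal prong reaches $V'$ no later than it reaches $f(V')$. Thus $H\subset f(H)$. The set $f(V)$ is obtained by stopping each vertical prong at its first point of $f(H)$ beyond length $1/\lambda$, and this comes no later than its first point of $H$ beyond length $1$. Hence
\begin{equation}\label{eq:nest}
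H\subset f(H),\qquad f(V)\subset V.
\end{equation}

Outside $\Sigma$, the sets $H$ and $V$ meet exactly at the $2P$ tips of their segments, and each tip is a T-junction. So the components of $X\setminus(H\cup V)$ have only right-angled corners: two at each tip and $2P$ at points of $\Sigma$, for a total of $6P$. Each component has a corner, as there are no closed leaves, so by the Gauss--Bonnet formula it is an open Euclidean rectangle. Let $\cR$ be the set of these rectangles and put $\cR_k=f^k(\cR)$ for $k\in\Z$. Then
$$|\cR_k|=3P/2\geq3,$$
and \emph{every quadrant at a point of $\Sigma$ is a corner of a rectangle of $\cR_k$.}

A saddle connection $s$ \emph{traverses a rectangle $R$ horizontally} if some component of $s\cap R$ joins the two closed vertical sides of $R$. Traversing \emph{vertically} is defined in the same way with the horizontal sides.

\begin{lem}\label{lem:mix}
Suppose that $f$ maps some prong to itself. Let $k\in\Z$ and $j\geq3P$, and let $s$ be a saddle connection.
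\begin{enumerate}
\item If $s$ traverses some rectangle of $\cR_{k+j}$ horizontally, then it traverses every rectangle of $\cR_k$ horizontally.
\item If $s$ traverses some rectangle of $\cR_{k-j}$ vertically, then it traverses every rectangle of $\cR_k$ vertically.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R\to R'$ if $R,R'\in\cR$ and $f(R)$ meets $R'$. By \eqref{eq:nest}, the rectangle $f(R)$ misses $H$, which contains all endpoints of the segments of $V$. So $V$ cuts $f(R)$ into strips of full height. Symmetrically, $f(H)$ cuts $R'$ into strips of full width. Each component of $f(R)\cap R'$ is therefore a rectangle with the height of $f(R)$ and the width of $R'$. Consequently, if $R\to R'$, then for every $i\in\Z$ horizontal traversal of $f^{i+1}(R)$ implies horizontal traversal of $f^i(R')$, and vertical traversal of $f^i(R')$ implies vertical traversal of $f^{i+1}(R)$. It now suffices to join any rectangle of $\cR$ to any other by a directed path of length exactly $j$.

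Let $z$ be the origin of the fixed prong. Since $f$ preserves orientation, it fixes every prong and every quadrant at $z$. Choose $R_0\in\cR$ with a corner at $z$. Then $R_0\to R_0$. As $i\to\infty$, a side of $f^i(R_0)$ exhausts a horizontal prong, so by density $f^i(R_0)$ eventually meets any given $R\in\cR$. The orbit of a generic point of $R_0\cap f^{-i}(R)$ then traces a directed path from $R_0$ to $R$. The same argument with $f^{-1}$ and a vertical prong gives a path from $R$ to $R_0$. Shortest such paths have length less than $|\cR|$. So any two rectangles are joined through $R_0$ by a path of length less than $2|\cR|=3P$, and the loop at $R_0$ extends this path to length $j$.
\end{proof}

\subsection{Fixed prongs and asymptotic translation length}

All of our lower bounds come from the following statement.

\begin{prop}\label{prop:main}
If $q\geq1$ and $f^q$ maps some prong to itself, then
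$$\el(f)\geq\frac{1}{6qP}.$$
\end{prop}

\begin{proof}
Replacing $f$ by $f^q$, we may assume that $q=1$. Let $s$ be a saddle connection and let $k\in\Z$. On leaving its initial point, $s$ enters a rectangle of $\cR_k$ at a corner. It is straight and cannot end inside the rectangle, so it reaches one of the two opposite sides. Thus
\begin{equation}\label{eq:corner}
\text{$s$ traverses some rectangle of $\cR_k$ horizontally or vertically.}
\end{equation}
For $k\ll0$ all the rectangles are too tall for $s$ to traverse vertically, and for $k\gg0$ they are too wide for $s$ to traverse horizontally. We can therefore define
$$h(s)=\max\{k : s\text{ traverses some rectangle of $\cR_k$ horizontally}\}.$$
Clearly $h(f(s))=h(s)+1$. By \eqref{eq:corner}, $s$ traverses some rectangle of $\cR_{h(s)+1}$ vertically.

We claim that $s$ and $t$ cross whenever $h(s)-h(t)>6P$. Put $k=h(s)-3P$, so that $k\geq h(t)+1+3P$. By Lemma \ref{lem:mix}, every rectangle of $\cR_k$ is traversed horizontally by $s$ and vertically by $t$, and the two traversing segments meet in the closed rectangle. There are at least three rectangles, so we may choose one that contains neither the initial nor the final germ of $s$. The meeting point is then interior to $s$, hence lies outside $\Sigma$. The intersection is transverse because $s\neq t$. This proves the claim.

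Now take $j\geq1$ and an edge path $a=a_0,\dots,a_d=f^j(a)$ in $\C(S)$. Here $d\geq1$, since $f^j$ fixes no curve. Choose $s_i\in\sigma(a_i)$ with $s_d=f^j(s_0)$. By Lemma \ref{lem:straight}, consecutive $s_i$ do not cross, so
$$j=h(s_d)-h(s_0)\leq 6Pd.$$
Hence $d_{\C}(a,f^j(a))\geq j/(6P)$ for all $j\geq1$.
\end{proof}

\subsection*{Remark}
Since $f$ permutes the $P$ horizontal prongs, the hypothesis always holds for some $q\leq P$. So every pseudo-Anosov class satisfies $\el(f)\geq1/(6P^2)$. In view of \eqref{eq:P}, this recovers the order of the lower bound in \cite{GT}.

\section{Lower bound for Torelli groups}

\begin{thm}\label{thm:lowerTorelli}
If $g\geq2$ and $f\in\I_g$ is pseudo-Anosov, then
$$\el(f)\geq\frac{1}{72g-60}.$$
\end{thm}

\begin{proof}
Suppose that $z$ is a fixed point of $f$ at which no horizontal half-leaf is preserved. Then $f$ rotates the half-leaves and quadrants at $z$ nontrivially, so it maps no ray from $z$ to itself. In a chart centered at $z$ in which these rays are radial, $f(w)-w$ is never a nonnegative multiple of $w$ for small $w\neq0$. Thus $z$ is an isolated fixed point, and its index is that of the vector field $-w$, namely $+1$.

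If all fixed points were of this kind, the Lefschetz number of $f$ would be nonnegative, by the Lefschetz--Hopf theorem. But $f$ acts trivially on homology, so its Lefschetz number is $2-2g<0$. Hence $f$ preserves a horizontal half-leaf at some fixed point. Add this point to $\Sigma$ if it is regular. Then $P\leq12g-10$ by \eqref{eq:P}, and Proposition \ref{prop:main} applies with $q=1$.
\end{proof}

\section{Upper bound for Torelli groups}

For a multicurve $A$, let $T_A$ be the product of the left Dehn twists about its components. Two transverse multicurves $A$ and $B$ \emph{fill} if every complementary region of $A\cup B$ is a disk with at most one puncture, and no region is an unpunctured bigon. In that case $T_AT_B^{-1}$ is pseudo-Anosov, by the construction of Thurston and Penner \cite{Thu,Pen}; see also \cite[Section 14.1]{FM}. The \emph{intersection graph} has the components of $A$ and $B$ as vertices, two being adjacent when they meet. The following lemma packages the spreading argument of \cite{GT,BS}.

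\begin{lem}\label{lem:spread}
Let $c$ be a component of $A$ or $B$, and let $r\geq1$. Suppose that an essential curve $\gamma$ misses every component within distance $r$ of $c$ in the intersection graph. Then $\el(T_AT_B^{-1})\leq2/r$.
\end{lem}

\begin{proof}
Support the twists on thin annuli, and let $N_i$ be the union of the annuli around the components within distance $i$ of $c$. Each of $T_A^{\pm1}$ and $T_B^{\pm1}$ maps $N_i$ into $N_{i+1}$. Write $(T_AT_B^{-1})^r=uv$, where $u$ and $v$ each consist of $r$ letters. Both $u^{-1}(c)$ and $v(c)$ lie in $N_r$, so both miss $\gamma$. Therefore $d_{\C}(c,uv(c))=d_{\C}(u^{-1}(c),v(c))\leq2$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \a in {0,90,180,270}{\draw[semithick,red] (\a:1.5) circle (.75);}
\foreach \a in {45,135,225,315}{\draw[semithick,blue] (\a:1.5) circle (.75);}
\foreach \a in {0,45,...,315}{
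  \fill (\a:1.5) circle (.05);
  \fill ({\a+22.5}:1.386) circle (.05);}
\node at (0,-2.8) {(a)};
\begin{scope}[shift={(3.5,0)}]
\foreach \x in {1.5,3.5,5.5}{\draw[semithick,red] (\x,0) circle (.75);}
\foreach \x in {2.5,4.5}{\draw[semithick,blue] (\x,0) circle (.75);}
\foreach \x in {1,...,6}{\fill (\x,0) circle (.05);}
\node at (1.5,1.1) {$c_1$};
\node at (5.5,1.1) {$c_{n-1}$};
\node at (3.5,-2.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The necklace for $g=7$. For $g=8$, the center and $\infty$ are marked as well. (b) The chain for $n=6$.}
\label{fig:chains}
\end{figure}

\begin{thm}\label{thm:upperTorelli}
The group $\I_g$ contains a pseudo-Anosov element for every $g\geq2$, and for $g\geq5$ we have
$$L_{\C}(\I_g)\leq\frac{4}{g-4}.$$
\end{thm}

\begin{proof}
Let $g\geq3$, and let $m$ be the even one of $g$ and $g+1$. Arrange disks $D_i$, $i\in\Z/m$, in a necklace on the sphere, so that consecutive disks overlap in a bigon and all other pairs are disjoint (Figure \ref{fig:chains}(a)). Their boundaries cut the sphere into $m$ bigons, $m$ quadrilaterals inside the disks, and two $m$-gons outside them. Mark a point in each bigon and in each of the $m$ quadrilaterals. If $m=g$, mark a point in each of the two outside regions as well. There are $2g+2$ marked points, so the double cover branched over them is $S_g$.

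Each $D_i$ contains three marked points. Its preimage is therefore a one-holed torus, bounded by an essential separating curve $c_i$. Let $A$ consist of the $c_i$ with $i$ even, and $B$ of those with $i$ odd. Every region of the sphere contains at most one marked point and so lifts to disks, and every bigon lifts to a quadrilateral. Hence $A$ and $B$ fill, and $T_AT_B^{-1}$ is pseudo-Anosov. It lies in $\I_g$ because twists about separating curves act trivially on homology. For $g\geq5$, apply Lemma \ref{lem:spread} with $c=c_0$, $\gamma=c_{m/2}$ and $r=m/2-2\geq(g-4)/2$.

For $g=2$, use instead two simple closed curves on the sphere that meet in four points, and mark a point in each of the six regions. Each curve has three marked points on either side, so they lift to a filling pair of separating curves in $S_2$.
\end{proof}

Theorems \ref{thm:lowerTorelli} and \ref{thm:upperTorelli} together prove Theorem \ref{thm:Torelli}.

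\section{Lower bound for pure braid groups}

The $n$-punctured disk has the same curve graph as the plane with $n$ punctures, that is, as $S_{0,n+1}$. The group $\PB_n$ acts on this graph through its quotient $\PMod(S_{0,n+1})$, and we work in that quotient.

\begin{thm}\label{thm:lowerPB}
If $n\geq4$ and $f\in\PB_n$ is pseudo-Anosov, then
$$\el(f)\geq\frac{1}{24n-48}.$$
\end{thm}

\begin{proof}
On the sphere the sum in \eqref{eq:EP} is negative, so $p_z=1$ for some $z$. This point is a puncture. Hence $f$ fixes it, and preserves its only horizontal prong. Since $P\leq4n-8$ by \eqref{eq:P}, Proposition \ref{prop:main} with $q=1$ gives the bound.
\end{proof}

\section{Upper bound for pure braid groups}\label{sec:upperPB}

Here we use the same curves as \cite{BS} and obtain the same bound.

\begin{thm}\label{thm:upperPB}
For $n\geq4$ we have $L_{\C}(\PB_n)\leq 2/(n-3)$.
\end{thm}

\begin{proof}
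Place the punctures at $1,\dots,n\in\mathbb{C}$. For $1\leq i\leq n-1$, let $D_i$ be the disk of radius $3/4$ centered at $i+1/2$, and let $c_i=\partial D_i$ (Figure \ref{fig:chains}(b)). The regions inside the disks are once-punctured bigons and unpunctured quadrilaterals, and the outer region is a disk punctured at $\infty$. So the odd and the even $c_i$ form multicurves $A$ and $B$ that fill, and $T_AT_B^{-1}$ is a pseudo-Anosov pure braid. The boundary $\gamma$ of a small neighborhood of $D_1\cup\dots\cup D_{n-2}$ is essential, since it separates $1,\dots,n-1$ from $n$ and $\infty$. Apply Lemma \ref{lem:spread} with $c=c_1$ and $r=n-3$.
\end{proof}

Theorems \ref{thm:lowerPB} and \ref{thm:upperPB} together prove Theorem \ref{thm:PB}.

\section{Pure mapping class groups}

In genus $0$, Theorem \ref{thm:PMod} is a restatement of Theorem \ref{thm:PB}. For any single surface, $L_{\C}(\PMod(S))$ is positive by the remark after Proposition \ref{prop:main}, and it is finite because every pseudo-Anosov class has a pure power. So the following bounds complete the proof of Theorem \ref{thm:PMod}.

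\begin{thm}
If $g\geq1$, $n\geq3$ and $n>4g-4$, then
$$\frac{1}{48(3g-3+n)}\leq L_{\C}(\PMod(S_{g,n}))\leq\frac{2}{n-2}.$$
\end{thm}

\begin{proof}
Let $f$ be a pure pseudo-Anosov class. If every puncture had $p_z\geq3$, then \eqref{eq:EP} would give $n\leq4g-4$. So some puncture has $p_z\leq2$, and $f^2$ preserves its prongs. The lower bound follows from \eqref{eq:P} and Proposition \ref{prop:main} with $q=2$.

For the upper bound, take a filling pair of curves $\alpha,\beta$ on the closed surface $S_g$. Place the chain $D_1,\dots,D_{n-1}$ of Section \ref{sec:upperPB}, with its $n$ punctures, in a small disk that misses $\alpha$. Do this so that $\beta$ meets the chain in a single arc, which runs across $D_1$ and separates the first puncture from $D_2$. The regions outside the chain are still disks and have lost no corners. The regions inside it are once-punctured bigons and unpunctured quadrilaterals. Thus $A=\alpha\cup c_1\cup c_3\cup\cdots$ and $B=\beta\cup c_2\cup c_4\cup\cdots$ fill $S_{g,n}$, and $T_AT_B^{-1}$ is a pure pseudo-Anosov class. Apply Lemma \ref{lem:spread} with $c=c_{n-1}$, $\gamma=\alpha$ and $r=n-2$.
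\end{proof}

\end{document}
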